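\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{claim}[theo]{Claim}
\newcommand{\pf}{\noindent{\bf Proof:}\, }
\newcommand{\npf}{\mbox{ }\hfill$\Box$\vskip6pt}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Equitable coloring of hypergraphs with more than $k/\ln\Delta$ colors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A vertex coloring of a hypergraph is {\em strong} if every edge receives all the colors, and {\em equitable} if, in addition, the class sizes differ by at most one. We prove that for large $\Delta$ and all $k$, every $k$-uniform hypergraph of maximum degree at most $\Delta$ has an equitable coloring with $\lfloor k/(\ln\Delta-\frac1{20}\ln\ln\ln\ln\Delta)\rfloor$ colors. The best previous denominator, even without equitability, was $\ln\Delta+O(\ln\ln\Delta)$. The proof also improves the Lov\'asz--Chv\'atal bound on the ratio of integral to fractional covers by an additive term that tends to infinity. It combines a martingale argument, hypergraph containers and the Local Lemma.\\
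{\bf AMS classification code:} 05C15
\end{abstract}

\section{Introduction}
Our hypergraphs are finite and may have repeated edges. A {\em transversal} is a set of vertices that meets every edge. A {\em strong $r$-coloring} is a partition of the vertices into $r$ transversals. It is {\em equitable} if their sizes differ by at most one. We write $c(H)$ and $ec(H)$ for the largest number of colors in a strong and in an equitable coloring of $H$, respectively.

Let $H$ be $k$-uniform with maximum degree at most $\Delta$. Yuster \cite{Yu} proved that $ec(H)\ge(1-o(1))k/\ln\Delta$ when $\Delta=k^a$ and $a\ge1$ is fixed. Feige, Halld\'orsson, Kortsarz and Srinivasan \cite{FHKS} obtained a similar bound for the domatic number of a graph. Bollob\'as, Pritchard, Rothvo\ss{} and Scott \cite{BPRS} showed that $c(H)\ge k/(\ln\Delta+O(\ln\ln\Delta))$ for all $k$, without controlling the class sizes. We show that the second term of the denominator is in fact negative and unbounded, even for equitable colorings. No relation between $k$, $\Delta$ and the number of vertices is needed.

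\begin{theo}\label{t1}
There is a constant $\Delta_0$ such that for all $\Delta\ge\Delta_0$ and all $k$, every $k$-uniform hypergraph $H$ of maximum degree at most $\Delta$ satisfies
$$
ec(H)\ \ge\ \left\lfloor\frac{k}{\ln\Delta-\frac1{20}\ln\ln\ln\ln\Delta}\right\rfloor .
$$
On the other hand, for every $k\ge\ln^2\Delta$ there is such a hypergraph with
$$
c(H)\ \le\ \frac{k}{\ln\Delta-\ln\ln\Delta-\ln\ln\ln\Delta-6}.
$$
\end{theo}
For $\Delta=k^a$ and large $k$ this gives $ec(H)>k/(a\ln k)$, so the factor $1-o(1)$ in \cite{Yu} can be deleted.

Even one color class of this coloring is smaller than the classical covering bounds guarantee. For nonnegative vertex weights $w$, let $\tau_w$ and $\tau_w^*$ be the minimum weights of a transversal and of a fractional transversal. Lov\'asz \cite{Lo} (for unit weights) and Chv\'atal \cite{Ch} proved that $\tau_w/\tau_w^*\le1+\frac12+\cdots+\frac1\Delta$. The improvements known to us subtract a bounded amount from this ratio, such as the $1/6$ of Fujito and Okumura for unit weights; see \cite{BH,GLL}. Our proof gives the following.

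\begin{theo}\label{t2}
For $\Delta\ge\Delta_0$, every hypergraph with nonempty edges and maximum degree at most $\Delta$ satisfies $\tau_w\le(\ln\Delta-\frac1{20}\ln\ln\ln\ln\Delta)\,\tau_w^*$ for all $w\ge0$.
\end{theo}
The gain has the following source. We sample vertices at random and stop early, when the edges that have not been hit still have a large average degree. We then show that most of these edges can be grouped into stars that are much larger than the average, and are therefore cheap to hit.

Section 2 proves Theorem \ref{t2} and the lower bound in Theorem \ref{t1}. Section 3 gives the upper bound, and Section 4 discusses what remains open.

\section{Proof of the main result}
All implicit constants are absolute. For a function $w$ on vertices we put $w(X)=\sum_{v\in X}w(v)$. We use the standard inequalities of Chernoff, Hoeffding, McDiarmid and Harris, and the symmetric Local Lemma (see \cite{AlSp}): events of probability at most $p$, each mutually independent of all but $d$ others, can all be avoided if $ep(d+1)\le1$. We also use the following.

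\begin{lemma}[Feige \cite{Fe}]\label{feige}
If $X$ is a sum of independent nonnegative random variables, each of mean at most $1$, then $\Pr[X<\E X+1]\ge1/13$.
\end{lemma}

The next version of the Local Lemma bounds sums of random variables. It is close to the partial resampling method of Harris and Srinivasan \cite{HS}.

\begin{lemma}\label{lll}
Let independent random variables be indexed by a finite set $Z$. Consider a finite family of nonnegative random variables $Y$, each determined by the variables in a set $s(Y)\subseteq Z$ and each having a root in $s(Y)$. Let $0\le\beta(z)\le1/2$, and put $x_Y=e^{2\beta(s(Y))}\E Y$. Suppose that $\sum_{Y:z\in s(Y)}x_Y\le\beta(z)$ for all $z$. Then with positive probability, for every $z$, the variables $Y$ rooted at $z$ have sum less than $1$.
\end{lemma}
\pf For a subfamily $\cal F$ let
$$
P({\cal F})=\E\prod_z\max\Big\{0,\ 1-\sum_{Y\in{\cal F}\text{ rooted at }z}Y\Big\}.
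$$
It suffices to show that $P({\cal F}\cup\{Y\})\ge(1-x_Y)P({\cal F})$, and we use induction on $|{\cal F}|$. Let ${\cal F}'$ consist of the $Y'\in\cal F$ with $s(Y')\cap s(Y)=\emptyset$. Adding $Y$ lowers one factor by at most $Y$, and no member of ${\cal F}'$ occurs in that factor. Hence $P({\cal F})-P({\cal F}\cup\{Y\})\le P({\cal F}')\,\E Y$. The induction hypothesis and the inequality $1-x\ge e^{-2x}$ on $[0,1/2]$ give $P({\cal F})\ge e^{-2\beta(s(Y))}P({\cal F}')$. \npf

\subsection{A single color class}
Put $h(0)=0$ and $h(d)=1+\ln d$ for $d\ge1$. Note that $h(d)/d$ decreases for $d\ge1$. Given a large real number $T$, define
$$
\lambda=\lfloor(\ln\ln T)^{1/17}\rfloor,\qquad \Delta_T=\lambda e^T,\qquad
\psi(d)=1+\min\{d/\Delta_T,\ Th(d)\},\qquad \phi(d)=T+4000\,\psi(d).
$$
Thus $\phi(\Delta_T)=\ln\Delta_T-\ln\lambda+O(1)$. Distances are measured in the graph that joins two vertices when they lie in a common edge.

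\begin{lemma}\label{one}
Let $T$ be sufficiently large, and let $G$ be a $k$-uniform hypergraph on $V$ with degrees $d(v)$. There is a random transversal $S$ with $\Pr[v\in S]\le\phi(d(v))/k$ for all $v$. It can be chosen to have either one of the following properties.
\begin{enumerate}
\item[(a)] It is generated by independent random variables attached to the vertices, and the event $v\in S$ depends only on those within distance $\log_2k+5$ of $v$.
\item[(b)] It always satisfies $|S|\le\sum_v\phi(d(v))/k$.
\end{enumerate}
\end{lemma}
\pf Write $\mu(X)=|X|/k$. Give the vertices independent exponential clocks of mean $k$. Let $S_t$ be the set of vertices whose clocks have rung by time $t$, let $U_t$ be the family of edges disjoint from $S_t$, and let $d_t(v)$ be the degree of $v$ in $U_t$. A set $X$ is disjoint from $S_t$ with probability $e^{-t\mu(X)}$, and $\rho_t(v)=e^{t-T}d_t(v)$ is a martingale. We shall take $S=S_T\cup S'$, where $S'$ is a transversal of $U_T$.

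A {\em star} $(v,F)$ is a family $F$ of edges containing the center $v$. Nonnegative weights $z(v,F)$ on the stars {\em cover} an edge if the stars containing it have total weight at least $k$. Their {\em cost} at $v$ is $\sum_Fz(v,F)h(|F|)$. Call a random weighting {\em local} if the weights of the stars at each $v$ depend only on the clocks within distance $\log_2k+4$ of $v$. Our goal is to find
\begin{equation}\label{goal}
\text{a local weighting that covers $U_T$ and has expected cost at most $9\psi(d(v))$ at each $v$.}
\end{equation}
Such a weighting can be rounded as in \cite{BNS}. Give each star a new exponential clock whose rate is its weight, and let each edge of $U_T$ put into $S'$ the center of its earliest star. A star $(v,F)$ of weight $z$ is used with probability at most
$$
\int_0^\infty ze^{-zs}\min\{1,|F|e^{-(k-z)s}\}\,ds\le z\int_0^\infty\min\{1,|F|e^{-ks}\}\,ds=\frac{z\,h(|F|)}k .
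$$
Hence $\Pr[v\in S']\le9\psi(d(v))/k$. Since $\Pr[v\in S_T]\le T/k$, version (a) follows from (\ref{goal}).

We first look for a time at which most pairs of surviving edges at a vertex are almost disjoint. Put
$$
K=\lambda^2,\qquad J=\lambda^4,\qquad N=\lambda^{16},\qquad b_1=\ln T,\qquad b_{i+1}=b_i^{7J},\qquad t_i=T-b_i .
$$
The definition of $\lambda$ gives $b_1\ge\lambda^{20J}$. Also $b_N\le T$, since $\ln\ln b_N\le\ln\ln\ln T+N\ln(7J)\le\ln\ln T$. Two edges $f,f'$, possibly equal, are {\em $i$-close} if $\mu(f\cap f')\ge b_i^{-6J}$. A vertex $v$ is {\em $i$-good} if $\rho_{t_i}(v)\le K$ and the edges of $U_{t_i}$ through $v$ form at most $\lambda^{-11}e^{2b_i}$ ordered $i$-close pairs.

\begin{claim}\label{scale}
$\displaystyle\frac1N\sum_{i=1}^N\E\big[h(d_T(v))\,\one[v\text{ is not $i$-good}]\big]\le\frac12\Big(1+\frac{d(v)}{\Delta_T}\Big)$.
\end{claim}
\pf Write $\rho_t=\rho_t(v)$, so that $d(v)/\Delta_T=\rho_0/\lambda$. Let $\cal W$ be the event that $\rho_t\ge K$ for some $t\le T$. Let $\sigma$ be the first such time, with $\sigma=T$ if there is none. By Doob's inequality $\Pr[{\cal W}]\le\rho_0/K$. As $h(d)\le h(K)+d/K$, the contribution of $\cal W$ to the left side is at most $\rho_0(h(K)+1)/K\le\rho_0/(2\lambda)$.

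For the contribution of the complement we may assume $\rho_0<K$. Then $\rho_\sigma\le K$, because $\rho_t$ has no upward jumps. Fix edges $f,f'$ through $v$, and put $\alpha=\mu(f\cap f')$ and $Z_t=e^{2(t-T)}\one[f,f'\in U_t]$. Since $e^{-\alpha t}Z_t$ is a martingale,
$$
\E\big[Z_{t_i}\one[\sigma>t_i]\big]=\E\big[Z_\sigma e^{-\alpha(\sigma-t_i)}\one[\sigma>t_i]\big].
$$
The indices $i$ for which $\sigma>t_i$ and $f,f'$ are $i$-close form a final segment of $1,\ldots,N$. Each of them except the first satisfies $\alpha(\sigma-t_i)\ge b_{i-1}^{-6J}(b_i-b_{i-1})\ge i$. So the factors $e^{-\alpha(\sigma-t_i)}$ sum to at most $2$ over these indices. The sum of $Z_\sigma$ over all ordered pairs is $\rho_\sigma^2\le K^2$. Markov's inequality now gives
$$
\sum_i\Pr[{\cal W}\text{ fails and $v$ is not $i$-good}]\le2K^2\lambda^{11}=2N/\lambda .
$$
When $\cal W$ fails we have $d_T(v)<K$. Finally, $2h(K)/\lambda\le1/2$. \npf

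We construct one weighting for each $i$ and average them at the end. Fix $i$, omit it from the notation, and let $V^*$ be the set of good vertices. Put $y(v)=\min\{d_T(v)/b,\,b\}$. Give the star consisting of all edges of $U_T$ through $v$ the weight $y(v)+2\cdot\one[v\notin V^*]$. We have $y(v)h(d_T(v))\le d_T(v)h(b^2)/b\le d_T(v)/\lambda$. By Claim \ref{scale}, the expected cost at $v$, averaged over $i$, is at most
\begin{equation}\label{first}
\min\{1+2d(v)/\Delta_T,\ (T+2)h(d(v))\}.
\end{equation}
Call $f\in U_T$ {\em tame} if $y(f)<k$ and $\mu(f\cap V^*)>1/2$. Every other edge of $U_T$ is now covered. The next claim shows that a large family of tame edges contains a large star.

\begin{claim}\label{sparse}
Condition on the process up to time $t=T-b$. Fix $R\subseteq V^*$, put $m=\mu(R)$, and let $E=\{f\in U_t:\mu(f\cap R)\ge1/\lambda\}$. Call a subfamily of $E$ {\em sparse} if every vertex of $R$ has degree less than $J$ in it. The largest sparse family of tame edges has expected size at most $2m$.
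\end{claim}
\pf Put $D=e^b$, $\delta=b^{-6}$ and $p=\delta/D$. Vertices of $R$ have degree at most $KD$ in $E$, so $|E|\le\lambda^3Dm$. Each edge of $E$ lies in $U_T$ with probability $1/D$, so we may assume $|E|>Dm$. By Cauchy--Schwarz, and then by separating the close pairs from the others,
$$
\frac{|E|^2}{\lambda^2m}\le\sum_{f,f'\in E}\mu(f\cap f'\cap R)\le\delta^J|E|^2+\lambda^{-11}D^2m .
$$
It follows that $m\ge\delta^{-J}/(2\lambda^2)\ge b^5$.

\medskip\noindent{\em Step 1: a random subfamily is far from sparse.}
Let $C\subseteq E$ with $|C|\ge Dm/100$, and let $C_p$ contain each member of $C$ independently with probability $p$. We show that if $Q\subseteq C_p$ is a random family such that $C_p\setminus Q$ is always sparse, then
\begin{equation}\label{far}
\E|Q|\ge\lambda^{-9J}m\delta .
\end{equation}
Consider ordered $J$-tuples of pairwise non-close edges of $C$. Give $(f_1,\ldots,f_J)$ the value $\mu(R\cap f_1\cap\cdots\cap f_J)$. The vertices of $R$ of degree at least $D/(200\lambda)$ in $C$ have measure at least $m/(200\lambda^3)$. At such a vertex, the proportion of $J$-tuples that contain a close pair is at most $J^2\lambda^{-11}(200\lambda)^2\le1/2$. So the total value $X$ of the tuples inside $C_p$ satisfies $\E X\ge\lambda^{-2J}m\delta^J$.

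Let $X_f$ be the total value of the tuples inside $C_p$ that contain $f$. Condition on one tuple containing $f$ being present. For a second tuple containing $f$, there are at most $(J+1)^J$ choices of the shared edges and their positions. A choice in which only $f$ is shared contributes at most $(K\delta)^{J-1}$ to the conditional mean of $X_f$. Any other choice contributes at most $\delta^J$, since two shared edges are not close and $K\delta\le1$. Therefore
$$
\E\sum_fX_f^2\le J(J+1)^J(K\delta)^{J-1}\E X\le\lambda^{7J}\delta^{J-1}\E X .
$$
As $X\le\sum_{f\in Q}X_f$, we have $(\E X)^2\le\E|Q|\cdot\E\sum_fX_f^2$, and (\ref{far}) follows.

\medskip\noindent{\em Step 2: containers.}
We use the container method \cite{BMS,ST} in the form introduced by Campos and Samotij \cite{CS}. Let $I$ be distributed as $E_p$ conditioned on being sparse. For a sparse family $F$ put
$$
C(F)=\{f\in E\setminus F:\ \Pr[f\in I\mid F\subseteq I]>(1-1/b)p\}.
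$$
Given a sparse family $M$, choose a maximal $F\subseteq M$ with $\Pr[F\subseteq I]\le((1-1/b)p)^{|F|}$. By maximality, $M\subseteq F\cup C(F)$. Since $\Pr[F\subseteq I]\ge p^{|F|}(1-p)^{|E|}$, we get $|F|\le2bp|E|\le m/b^4$. The number of subfamilies of $E$ of at most this size is at most $(e\lambda^3b^4D)^{m/b^4}\le e^{2m/b^3}$.

Given the status of all other edges, an edge lies in $I$ with probability $p$ or $0$. Hence $I$, conditioned on $F\subseteq I$, can be coupled with $C(F)_p$ so that $I\cap C(F)\subseteq C(F)_p$. Then $Q=C(F)_p\setminus I$ has $\E|Q|\le p|E|/b\le\lambda^3m\delta/b$. By (\ref{far}), $|C(F)|<Dm/100$. We have found at most $e^{2m/b^3}$ containers $F\cup C(F)$, each of size at most $Dm/50$, such that every sparse family lies in one of them.

\medskip\noindent{\em Step 3: containers have few tame edges.}
We count sequences, as in the deletion method \cite{JR}. Let $j=\lceil m/(2b^2)\rceil$. Call a sequence of $j$ edges {\em scattered} if each meets the union of its predecessors in measure at most $2/b$. A scattered sequence in $E$ lies in $U_T$ with probability at most $(e^2/D)^j$. So the expected number of scattered sequences that lie in $U_T$ and in a given container is at most $(e^2m/50)^j$.

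Let $Z=\{v:d_T(v)\ge b^2\}$. If $f$ is tame, then $y(f)<k$ implies
$$
\mu(f\cap Z)\le1/b,\qquad\sum_{f'\in U_T}\mu((f\cap f')\setminus Z)\le b .
$$
Thus, given fewer than $j$ tame edges, at most $(j-1)b^2\le m/2$ tame edges meet their union in measure more than $2/b$. Any family of at least $m$ tame edges therefore contains at least $(m/2)^j$ scattered sequences. By Markov's inequality, the probability that some container has at least $m$ tame edges is at most
$$
e^{2m/b^3}(e^2/25)^j\le e^{2m/b^3-m/(2b^2)}\le1/(\lambda J).
$$
A sparse family never has more than $\lambda Jm$ edges, so the claim follows. \npf

\begin{claim}\label{tame}
There is a local weighting that covers the tame edges and has expected cost at most $8$ at every vertex.
\end{claim}
\pf The vectors of expected costs of local weightings that cover the tame edges form a convex set. By the separation theorem it suffices to find, for each fixed $w\ge0$, one whose scalar product with $w$ is at most $7w(V)$.

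Put $w_f=w(f\cap V^*)/k$. Good vertices have $\rho_t(v)\le K$, so $\E\sum_{f\in U_T}w_f\le Kw(V)/k$. If a tame edge $f$ has a vertex $v$ with $w(v)\le w_f/K$, give the star $(v,\{f\})$ weight $k$ for the first such $v$. These stars contribute at most $w(V)$ to the scalar product.

For any other tame edge $f$, the vertices $v\in f\cap V^*$ with $w_f/K<w(v)\le4w_f$ have measure at least $1/4$. They belong to $O(\ln\lambda)$ of the classes $R=\{v\in V^*:2^a\le w(v)<2^{a+1}\}$, $a\in\mathbb Z$. Hence $\mu(f\cap R)\ge1/\lambda$ for some class $R$. It remains to cover, for each class $R$, the tame edges of the family $E$ of Claim \ref{sparse}, using stars centered in $R$ with expected total cost at most $3|R|$. This contributes at most $6w(R)$.

We use a doubling procedure familiar from distributed set cover algorithms (see \cite{GMRV}). In round $s=0,1,\ldots,\lceil\log_2k\rceil$, each $v\in R$ that lies in at least $J$ still uncovered tame edges of $E$ adds weight $2^s$ to the star formed by these edges. An edge receives weight at most $k$ in round $0$. In each later round it receives at most twice what it received in the preceding one. So it receives at most $3k$ altogether. All these stars have at least $J$ edges, and so their expected total cost is at most
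$$
3k\,\frac{h(J)}J\,\E|E\cap U_T|\le3k\,\frac{h(J)}J\,\lambda^3m\le|R| .
$$
The edges left after the last round form a sparse family. Cover each by a one-edge star of weight $k$ at its first vertex in $R$. By Claim \ref{sparse}, this costs at most $2km=2|R|$ in expectation. The action of $v$ in round $s$ depends only on clocks within distance $s+2$, so the weighting is local. \npf

Adding this weighting to the one in (\ref{first}) and averaging over $i$ proves (\ref{goal}).

For version (b), the minimax theorem shows that it suffices to find, for each $w\ge0$ with $w(V)=k$, a transversal $S$ that has the required size and satisfies $w(S)\le\sum_vw(v)\phi(d(v))/k$. The indicator of $v\in S_T$ is distributed as the maximum of $\lceil T\rceil$ independent indicators of mean at most $T/(k\lceil T\rceil)$. Hence Lemma \ref{feige} gives $\Pr[w(S_T)\le(T+1)w(V)/k]\ge1/13$. The same holds for constant weights. Both events are decreasing in $S_T$, so they hold together with probability at least $1/169$. Each of $w(S')$ and $|S'|$ exceeds $400$ times its mean with probability at most $1/400$. As $2/400<1/169$, some outcome of $S_T\cup S'$ has both properties. \npf

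From now on $\Delta$ is sufficiently large, and
$$
L=\ln\Delta,\qquad\omega=\ln\ln\ln\ln\Delta,\qquad L^*=L-\omega/20,\qquad A=\omega/200 .
$$
For $L^{1/1000}\le T\le L$ we have $\ln\lambda=(1/17+o(1))\omega$, and therefore
\begin{equation}\label{gain}
\ln\lambda\ge\omega/20+A+1 .
\end{equation}

\noindent{\bf Proof of Theorem \ref{t2}:}\, Take a rational optimal fractional transversal $x$, with common denominator $k$. Replace each vertex $v$ by $kx(v)$ copies, and shrink each edge to exactly $k$ vertices. For $T=L^*-A$ we have $\Delta\le\Delta_T$ by (\ref{gain}), so $\phi(\Delta)\le L^*$. The transversal of Lemma \ref{one} projects to one of expected weight at most $L^*\tau_w^*$. \npf

\subsection{Two easy cases}
Let $H$ be as in Theorem \ref{t1}, with vertex set $V$ of size $n\ge k$. Put $r=\lfloor k/L^*\rfloor$ and $q=n/k$. There are at most $q\Delta$ edges, and we may assume $r\ge2$.

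Suppose that $r<L^{0.9}$, so that $k<L^2$. Divide $V$ into blocks of size $r$, the last one possibly smaller, and color each block by an independent uniformly random injection. This {\em block coloring} has balanced classes. Since $1-a/r\le(1-1/r)^a$ for integers $a\ge0$, an edge misses a given color with probability at most
$$
(1-1/r)^k\le e^{-L^*-L^*/(2r)}\le e^{-L^{0.1}/3}/\Delta .
$$
Each such event depends on fewer than $kr^2\Delta$ others, so the Local Lemma applies.

Suppose next that $k<L^{31}$ and $q<\sqrt L$. In a uniformly random balanced partition into $r$ classes, a given class misses a given edge with probability at most $(1-1/q)^{q(L^*-1)}\le e^{-\sqrt L/3}/\Delta$. A union bound over at most $q\Delta r$ pairs completes this case.

\subsection{The general case}
We now exclude the two easy cases. As in \cite{Yu}, we first construct a partial coloring and then use the uncolored vertices to supply the missing colors. Throughout, we keep every class no larger than $n/r$.

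\subsubsection{First Phase}
For a partial coloring with colors $1,\ldots,r$, let $V_c$ be the class of $c$ and let $V_0$ be the set of uncolored vertices. Let $H_c$ be the family of edges that miss $V_c$, and let $d_c(v)$ now denote the degree of $v$ in $H_c$.

\begin{lemma}\label{partial}
There are $T\in[L^{1/1000},L]$, an integer $\Lambda\ge2T$ with $r\ge\Lambda^{29}$, and a partial coloring with the following properties. Here the colors are written in rows of length $B=\Lambda^{20}$, the last row possibly shorter.
\begin{enumerate}
\item Every edge of every $H_c$ has at least $r(T+A)$ uncolored vertices.
\item $kr(d_c(v)+1)\le e^\Lambda$ for all $c$ and $v$.
\item $\sum_{c\in I}\min\{d_c(v)/\Delta_T,\Lambda^2\}=O(B)$ for every row $I$ and vertex $v$.
\item $|H_c|=O(q\Delta_T)$ for every color $c$.
\item $|V_0|\le qr(T+A+2)$, and $|V_c|\le n/r-q(T+A-4)$ for every color $c$.
\end{enumerate}
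\end{lemma}
\pf If $k\ge L^{31}$, color nothing and take $T=L^*-A$ and $\Lambda=\lceil2\ln(k\Delta)\rceil$. Then $\Delta\le\Delta_T$, $\Lambda\le5k^{1/31}$ and $r\ge k^{30/31}/2$, and all the assertions follow.

Assume therefore that $k<L^{31}$, $r\ge L^{0.9}$ and $q\ge\sqrt L$. Take $T=L^{1/1000}$ and $\Lambda=\lceil2T\rceil$. Independently, leave each vertex uncolored with probability $u=r(T+A+1)/k$, and give it each color with probability $p=(1-u)/r$. By (\ref{gain}), $(1-p)^k\le\Delta_T/\Delta$. As in \cite{Yu}, for any set $I'$ of colors and any edges $f_c$ $(c\in I')$,
\begin{equation}\label{neg}
\Pr[f_c\in H_c\text{ for all }c\in I']=\prod_v\big(1-p\,|\{c:v\in f_c\}|\big)\le(1-p)^{k|I'|}\le(\Delta_T/\Delta)^{|I'|}.
\end{equation}
Let $C_1\ge2$ be the absolute constant of Lemma \ref{split} below. We define three types of variables $Y$.
\begin{itemize}
\item For each edge $f$ and color $c$, the indicator that $f\in H_c$ and $|f\cap V_0|<r(T+A)$. Its root is any vertex of $f$.
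\item For each $f$, $c$ and $v\in f$, the variable $\one[f\in H_c]/(\Delta_Te^{T/2})$, rooted at $v$.
\item For each $v$, each nonempty subset $I'$ of a row, and each choice of edges $f_c\ni v$ $(c\in I')$, the following variable, rooted at $v$:
$$
e^{-2C_1B/\Lambda^2}\prod_{c\in I'}\frac{\one[f_c\in H_c]}{\Delta_T\Lambda^2}.
$$
\end{itemize}
If the sum at every root is less than $1$, then properties 1--3 hold. This is immediate for the first two. For the third, we get $\prod_{c\in I}(1+d_c(v)/(\Delta_T\Lambda^2))\le1+e^{2C_1B/\Lambda^2}$ and use $\min\{x,1\}\le2\ln(1+x)$.

Let $s(Y)$ be the union of the edges occurring in $Y$, and let $m(Y)$ be the number of its colors. Given $f\in H_c$, the variable $|f\cap V_0|$ is binomial with mean at least $r(T+A+1)$. So Chernoff's inequality and (\ref{neg}) give, for every vertex $x$,
\begin{equation}\label{wit}
\sum_{Y:x\in s(Y)}C_1^{m(Y)}\E Y\le C_1r\Delta_Te^{-r/(3T)}+C_1kre^{-T/2}+C_1kre^{-C_1B/\Lambda^2}\le e^{-T/3}.
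\end{equation}
For the third type we first chose a color $c$, an edge $f_c\ni x$ and a root in $f_c$. Each other color in the row then contributes a factor of at most $1+C_1/\Lambda^2$.

We finish the proof here for $n\ge k^6$, and treat smaller $n$ in Section \ref{finite}. Add two more types of variables. First, partition $V$ into sets $Q$ with $k^3\le|Q|\le2k^3$. For each $Q$ take the indicator, rooted in $Q$, that one of $|Q\cap V_0|,\ldots,|Q\cap V_r|$ exceeds its mean by more than $|Q|/k$. Its mean is at most $(r+1)e^{-2k}$. Second, introduce a new point $z_c$ for each color. For each edge $f$ take $Y=\one[f\in H_c]/(6q\Delta_T)$, with $s(Y)=f\cup\{z_c\}$ and root $z_c$.

Apply Lemma \ref{lll} with $\beta=k^{-3}$ on $V$ and $\beta(z_c)=1/2$. Variables of the last type have $x_Y\le1/(2q\Delta)$, so the condition at $z_c$ holds. At a vertex of $V$, the sum of the $x_Y$ is at most $e^{-T/3}+e^4(r+1)e^{-2k}+r/(2q)\le k^{-3}$. The two new types give properties 5 and 4, respectively. \npf

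\subsubsection{Second Phase}
\begin{lemma}\label{repair}
For a partial coloring as in Lemma \ref{partial}, there are disjoint sets $S_1,\ldots,S_r\subseteq V_0$ such that $S_c$ is a transversal of $H_c$ and $|S_c|\le q(T+O(1))$.
\end{lemma}
\pf Merge the last two rows. By properties 2 and 3 there is a number $\ell=T+O(1)$ such that $\sum_{c\in I}\phi(d_c(v))\le\ell|I|$ for every row $I$ and vertex $v$.

We treat one row at a time. We maintain a set $W$ of available vertices and an integer $k'\ge r$, and we shrink all edges of the untreated $H_c$ to $k'$-subsets of $W$. Initially $W=V_0$ and $k'=\lceil r(T+A)\rceil$. If no edges remain we are done, so assume $|W|\ge k'$. Let $\phi_c(v)$ be the value of $\phi$ at the current degree of $v$ in $H_c$. Shrinking can only decrease it.

\begin{claim}\label{row}
For the current row $I$ there are a set $X\subseteq W$ and disjoint transversals $S_c\subseteq X$ of $H_c$ $(c\in I)$ such that
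$$
|S_c|\le(1+O(\Lambda^{-2}))\frac{\phi_c(W)}{k'}\qquad\text{and}\qquad|X\cap Z|=(\ell+O(1/\Lambda))\frac{|I||Z|}{k'}
$$
whenever $Z=W$ or $Z$ is an edge of an untreated $H_c$.
\end{claim}
\pf Put $\phi_c^+=\phi_c+\ell-\frac1{|I|}\sum_{c'\in I}\phi_{c'}$. Then $1\le\phi_c\le\phi^+_c=O(\Lambda^2)$ and $\sum_{c\in I}\phi_c^+(v)=\ell|I|$. Partition $W$ into blocks of sizes between $k'$ and $2k'$. Call these blocks and the edges {\em test sets}.

Let $\kappa=\Lambda^8$. Choose disjoint random sets $P_c$ $(c\in I)$ by placing the vertices independently, each into $P_c$ with probability $(1+\Lambda^{-2})\kappa/k'$. This is possible since $k'\ge\Lambda^{29}$. For a test set $Z$, each of $|Z\cap P_c|$, $\phi_c(Z\cap P_c)$ and $\phi^+_c(Z\cap P_c)$ is within a factor $1\pm\Lambda^{-2}/2$ of its mean, except with probability $e^{-\Omega(\Lambda^2)}$. By property 2, each of these events depends on $e^{O(\Lambda)}$ others. Use the Local Lemma to fix sets $P_c$ that satisfy all these estimates.

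Every edge of $H_c$ has at least $\kappa$ vertices in $P_c$. Keep $\kappa$ of them, and apply Lemma \ref{one} to the resulting $\kappa$-uniform hypergraph on $P_c$, independently for each $c$. Let $M=\lceil e^{\Lambda^{3/2}}\rceil$. We use version (b) if $|P_c|<M$, and version (a) otherwise. Enlarge the transversal $S_c$ to $S_c^+\subseteq P_c$ by adding vertices independently, so that $\Pr[v\in S_c^+]=\phi_c^+(v)/\kappa$. Put $X=\bigcup_cS_c^+$.

For a test set $Z$, the variable $|X\cap Z|$ is a sum of $|I|$ independent terms in $[0,3\kappa]$. Its mean is $(1+O(\Lambda^{-2}))\ell|I||Z|/k'$. By Hoeffding's inequality it deviates from its mean by more than $|I|/\Lambda$ with probability $e^{-\Omega(\Lambda^2)}$.

In version (b) the bound on $|S_c|$ always holds. In version (a), partition $P_c$ into sets $Q$ with $M\le|Q|\le2M$. Balls of radius $\log_2\kappa+5$ have $e^{O(\Lambda\ln\Lambda)}=M^{o(1)}$ vertices. Thus $|S_c\cap Q|$ depends on $M^{1+o(1)}$ independent variables, each of which can change it by at most $M^{o(1)}$. By McDiarmid's inequality it exceeds $(1+\Lambda^{-2})\phi_c(Q)/\kappa$ with probability at most $\exp(-M^{1-o(1)})$.

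Regard each transversal of version (b) as a single random variable. Each bad event in the last two paragraphs then shares variables with at most $M^{1+o(1)}=e^{o(\Lambda^2)}$ others. The Local Lemma avoids them all. Summing over the blocks and over the sets $Q$ proves the claim. \npf

Remove $X$ from $W$ and decrease $k'$ by $\lceil|I|(\ell+C/\Lambda)\rceil$, where $C$ is the implicit constant in the claim. Since $A\to\infty$, we always have $k'\ge r(T+A)-r(\ell+1)\ge r$. By the estimate for $Z=W$, the step multiplies $|W|/k'$ by at most $1+O(|I|/(\Lambda r))$. The initial ratio is at most $q(1+2/T)$, so $|W|/k'\le q(1+O(1/T))$ throughout. By property 4,
$$
\frac{\phi_c(W)}{k'}\le(T+O(1))\frac{|W|}{k'}+O\Big(\frac{|H_c|}{\Delta_T}\Big)\le q(T+O(1)),
$$
and the bound on $|S_c|$ follows. \npf

\subsubsection{Third Phase}
The sets $V_c\cup S_c$ are disjoint transversals of $H$. Each has at most $n/r-q(A-O(1))\le n/r$ vertices, and hence at most $\lfloor n/r\rfloor$. We distribute the remaining vertices so that every class has size $\lfloor n/r\rfloor$ or $\lceil n/r\rceil$. This is an equitable $r$-coloring.

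\subsection{The finite case: $k<L^{31}$ and $n<k^6$}\label{finite}
It remains to prove Lemma \ref{partial} in this range. Here (\ref{wit}) can be summed over all vertices, but a random coloring need not satisfy properties 4 and 5 for all colors at once. We use two rounding lemmas. The first is in the spirit of \cite{BF,Ba}, and the second adapts pipage rounding \cite{AgSv}.

\begin{lemma}\label{round}
Let $\xi_1,\ldots,\xi_n$ $(n\ge2)$ be independent random variables with values in $\{1,\ldots,B\}$, and let $0<\epsilon\le1/2$. Let each of $\Psi_1,\ldots,\Psi_m$ be a nonnegative combination of products $\prod_v\chi_v(\xi_v)$ whose factors lie in $[1-\epsilon,1]$. Then some outcome satisfies $\Psi_i\le e^{O(Bm\epsilon\ln n)}\E\Psi_i$ for all $i$.
\end{lemma}
\pf Decide first which $\xi_v$ equal $1$, then which equal $2$, and so on. The conditional expectations keep the stated form. So it suffices to treat variables with values $0,1$, losing a factor $e^{O(m\epsilon\ln n)}$.

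Extend each $\Psi_i$ multilinearly to $[0,1]^n$ and normalize it to have $\E\Psi_i=1$. Let $x$ minimize
$$
G(x)=\epsilon\ln\sum_i\Psi_i(x)^{1/\epsilon}+5m\epsilon^2\ln\Big(1+\sum_vx_v(1-x_v)\Big).
$$
Comparison with the vector of means gives $\ln\Psi_i(x)\le\epsilon\ln m+5m\epsilon^2\ln(1+n)$ for all $i$.

Suppose that $x$ has $a\ge2m$ fractional coordinates. In the space of these coordinates, let $P$ be the orthogonal projection onto the vectors orthogonal to every $\nabla\Psi_i(x)$. Its corank is at most $m$. For a single product $\chi$, the vector $g=\nabla\ln\chi$ has $|g_v|\le2\epsilon$, and so
$$
\frac{{\rm tr}(P\nabla^2\chi)}{\chi}=g^{\top}Pg-\sum_vP_{vv}g_v^2\le\sum_v(1-P_{vv})g_v^2\le4m\epsilon^2 .
$$
On the range of $P$, the Hessian of the first term of $G$ is a convex combination of the forms $\nabla^2\Psi_i/\Psi_i$. Its trace there is thus at most $4m\epsilon^2$. The trace for the second term is at most $-10m\epsilon^2(a-m)/(1+a/4)\le-5m\epsilon^2$. This contradicts minimality. Hence $a<2m$, and rounding the fractional coordinates arbitrarily loses a factor of at most $e^{4m\epsilon}$. \npf

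\begin{lemma}\label{split}
There is an absolute constant $C_1\ge2$ with the following property. Let the edges have weights $a_f\ge0$, let $R\subseteq V$, and let $2\le j\le n$. Put $\Gamma_j(R)=\sum_fa_f(1-1/j)^{|f\cap R|}$. Then $R$ has a partition into $j$ parts, each of size at most $|R|/j+O(\ln^2n)$, such that the edges missing any one part have total weight at most $\frac12C_1\Gamma_j(R)$.
\end{lemma}
\pf We may assume $\Gamma_j(R)>0$. For $j\le3$, use a block coloring of $R$. The missed weight, summed over the parts, has mean at most $3\Gamma_j(R)$.

For $j\ge4$, put $j_1=\lfloor j/2\rfloor$ and $j_2=\lceil j/2\rceil$. We find a partition $R=R_1\cup R_2$ with
$$
\Gamma_{j_i}(R_i)\le e^{O(1/j)}\Gamma_j(R),\qquad|R_i|/j_i\le|R|/j+O(\ln^2n)/j .
$$
The lemma follows by recursion, since the errors are bounded by geometric series. For $x\in[0,1]^R$ let
$$
\Psi_1(x)=\sum_fa_f\prod_{v\in f\cap R}\Big(1-\frac{x_v}{j_1}\Big),\qquad
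\Psi_2(x)=\sum_fa_f\prod_{v\in f\cap R}\Big(1-\frac{1-x_v}{j_2}\Big).
$$
Start at $x\equiv j_1/j$, where both equal $\Gamma_j(R)$. Suppose that $m\ge2$ coordinates are fractional. The numbers $g_v=\max\{-\partial_v\ln\Psi_1,n^{-3}\}$ lie in $[n^{-3},1]$. So two fractional coordinates $v,v'$ satisfy $\theta:=g_v/g_{v'}\in[n^{-3/(m-1)},1]$.

Change $x_v$ by $-s$ and $x_{v'}$ by $\theta s$. Both $\Psi_i$ are concave in $s$, because they are multilinear with nonnegative mixed second derivatives. Choose the sign of $s$ so that $\Psi_2$ does not increase, and move until one of the two coordinates is integral. The derivative of $\ln\Psi_1$ at $s=0$ is at most $n^{-3}$ in absolute value, so $\Psi_1$ grows by a factor of at most $1+n^{-3}$. The sum of the coordinates changes by at most $1-\theta\le3\ln n/(m-1)$.

Repeat until at most one fractional coordinate is left. Round it, losing a factor $e^{O(1/j)}$, and let $R_1=\{v:x_v=1\}$. \npf

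We return to the random partial coloring of the first phase, and fix it in three steps. Let $\Phi=\sum_YC_1^{m(Y)}Y$, where $Y$ runs over the first three types. By (\ref{wit}), $\E\Phi\le ne^{-T/3}=o(1)$.

First we fix $V_0$. By the inequalities of Chebyshev and Markov we can arrange that
$$
\big||V_0|-un\big|\le qr,\qquad\E[\Phi\mid V_0]<1/2,\qquad\E\big[|H_c|\mid V_0\big]\le2q\Delta_T .
$$
By symmetry, the last condition is the same for all $c$.

Next we fix, for each other vertex, the column that contains its color in the array of colors. Column $s\le B$ has $j_s\ge L^{0.8}$ colors. Let $W_s$ be the set of vertices assigned to it. Each $Y$ has at most one color in each column. Hence the conditional expectations of $\Phi$ and of $|H_c|$, given the columns, have the form in Lemma \ref{round} with $\epsilon=L^{-0.8}$. The latter expectation depends on $c$ only through its column. To these $B+1$ functions add the $B$ functions $(1-\epsilon_s)^{|V\setminus V_0|-|W_s|}$, where $\epsilon_s=1/(j_sq)$. Since $B^2\epsilon\ln n=o(1)$, we can keep all $2B+1$ functions at most twice their means. With $m_s=j_s|V\setminus V_0|/r$, the added functions give $(1-\epsilon_s)^{-|W_s|}\le2\exp(m_s\epsilon_s/(1-\epsilon_s))$. As $m_s\epsilon_s\le k/r\le j_sq$, this implies
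$$
|W_s|\le m_s+3j_sq\le j_s(np+4q).
$$

Finally we color $W_1,\ldots,W_B$ in turn. Let $m_{>s}(Y)$ be the number of colors of $Y$ in columns after $s$. Let $\Phi_s$ be the conditional expectation of $\sum_YC_1^{m_{>s}(Y)}Y$ once $W_1,\ldots,W_s$ are colored. Then $\Phi_0<1$. When we reach column $s$, there are known numbers $\alpha,a_{f,c}\ge0$ such that
$$
\Phi_{s-1}=\alpha+C_1\sum_{f,c}a_{f,c}(1-1/j_s)^{|f\cap W_s|},\qquad\Phi_s=\alpha+\sum_{f,c}a_{f,c}\one[f\in H_c],
$$
where $c$ runs over the column. Consider the two edge weightings $f\mapsto\sum_ca_{f,c}$ and $f\mapsto1$. Normalize each nonzero one to have $\Gamma_{j_s}(W_s)=1$, and apply Lemma \ref{split} to their sum. For each of the two original weightings, every part then misses weight at most $C_1\Gamma_{j_s}(W_s)$. A uniformly random bijection from the parts to the colors of the column gives $\E\Phi_s\le\Phi_{s-1}$. Fix a bijection with $\Phi_s\le\Phi_{s-1}$.

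At the end $\sum_YY=\Phi_B<1$, which gives properties 1--3. The constant weighting gives $|H_c|\le4C_1q\Delta_T$. Since $q\ge\sqrt L$,
$$
|V_c|\le np+4q+O(\ln^2n)\le np+5q=n/r-q(T+A-4).
$$
This completes the proof of Lemma \ref{partial}, and of the lower bound in Theorem \ref{t1}. \npf

\section{A random hypergraph construction}
We use the first moment construction of \cite{Yu,BPRS}, with parameters chosen to track the second term. Put $\ell=L-\ln L-\ln\ln L-4$.

Suppose first that $L^2\le k\le L^3$. On $n=k^2$ vertices choose $m=\lfloor k\Delta/2\rfloor$ independent uniformly random $k$-sets. Each degree has mean at most $\Delta/2$, and $n\le L^6$. So with probability $1-o(1)$ the maximum degree is at most $\Delta$. A fixed set of $\lfloor\ell k\rfloor$ vertices misses a random edge with probability at least $(1-\ell/(k-1))^k\ge e^{-\ell-1}$. The expected number of transversals of this size is therefore at most
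$$
n^{\ell k}\exp(-me^{-\ell-1})\le\exp\big(6kL\ln L-\tfrac13e^3kL\ln L\big)=o(1).
$$
We obtain a hypergraph in which every transversal has more than $\ell k$ vertices. It has $c(H)\le k/\ell$.

For $k>L^3$, start with this example for $k_0=\lceil L^2\rceil$. Replace each vertex by $\lceil k/k_0\rceil$ copies and shrink the edges to size $k$. The degrees do not increase, and every transversal still has more than $\ell k_0$ vertices. There are at most $k_0(k+k_0)$ vertices, so $c(H)\le(k+k_0)/\ell\le k/(\ell-2)$. \npf

\section{Concluding remarks}
\begin{itemize}
\item
Theorem \ref{t1} determines the sign of the second term, but not its order. For large $k$, the optimal denominator is $\ln\Delta-s$, where
$$
\tfrac1{20}\ln\ln\ln\ln\Delta-o(1)\le s\le(1+o(1))\ln\ln\Delta .
$$
We were unable to close this gap. Our rate comes from the recursion $b_{i+1}=b_i^{7J}$, which leaves room for only $O(\ln\ln T)$ scales in Claim \ref{scale}. The constant $1/20$ has not been optimized, and $\Delta_0$ is extremely large.
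\item
The proof of Theorem \ref{t2} is algorithmic, since for given weights the separation argument in Claim \ref{tame} is unnecessary. Rounding the fractional solution to a polynomial denominator changes the ratio by $o(1)$, which the proof can absorb. We obtain a randomized polynomial time algorithm with expected ratio $\ln\Delta-\frac1{20}\ln\ln\ln\ln\Delta$ for weighted set cover with sets of size at most $\Delta$, where $\Delta\ge\Delta_0$. The earlier algorithms surveyed in \cite{GLL} have ratio $\ln\Delta\pm O(1)$, and Trevisan \cite{Tr} proved that a ratio of $\ln\Delta-O(\ln\ln\Delta)$ is hard to achieve.
\item
Applying Theorem \ref{t1} to the open neighborhoods of a graph, as in \cite{Yu}, gives the following. For large $d$, the vertices of every $d$-regular graph can be partitioned into more than $d/\ln d$ total dominating sets whose sizes differ by at most one.
\end{itemize}

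\end{document}
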